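\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\uu}{{\bf u}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\ea}{{\bf e}_{\alpha}}

\begin{document}
\title{Matching bounds on the Hausdorff volume of scalar gradient graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean Hausdorff volume of the graph of a passive scalar gradient is bounded from above and below without closure assumptions. The upper bound is explicit. It contains the Batchelor scale and one anisotropy factor, but no Reynolds number, flatness or multifractal exponent. A lower bound of the same order is proved for flows with a positive Lyapunov exponent. It covers randomly forced Navier-Stokes flow in two dimensions with a random scalar source, and renewing flows with a mean scalar gradient. In these cases the graph becomes space filling at the Batchelor scale, with no logarithmic correction as $Sc\to\infty$.
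\end{abstract}
\maketitle

\noindent
Direct numerical simulations (DNS) of turbulent mixing show that large scalar gradients are arranged in thin sheets when the Schmidt number, $Sc=\nu/\kappa$, exceeds unity \cite{SSY,KSB}. Here $\nu$ denotes the viscosity and $\kappa$ the scalar diffusivity. The natural unit for their thickness is the Batchelor scale $\eta_B=\eta/Sc^{1/2}$ \cite{Bat}, where $\eta=(\nu^3/\epsilon)^{1/4}$ and $\epsilon$ is the mean energy dissipation rate. The measured thicknesses fluctuate widely, however. One may therefore ask whether $\eta_B$ really governs the geometry of the gradient field.

Geometric measure theory was applied to the scalar itself in \cite{CPS,GL} and to its gradient by Schumacher \cite{Sch}. With dimensional estimates and measured multifractal exponents, he obtained an upper bound on the relative Hausdorff volume of the gradient graph that grows as $Sc\,R_\lambda^{57/32}\,r/\eta$. Here $r$ is the scale and $R_\lambda$ the Taylor Reynolds number. This bound allows the graph to be rough far below $\eta_B$. Being one-sided, it cannot show that the graph is rough at any scale.

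Several rigorous results are close to this question. Constantin \cite{Con} bounded level set areas of the vorticity by means of $L^1$ balances. Seis \cite{Seis} bounded the $L^1$ norms of the Littlewood-Paley shells of a decaying scalar, and left open whether mixing flows attain his bound. For a randomly driven scalar, Bedrossian, Blumenthal and Punshon-Smith \cite{BBP2} proved a cumulative Batchelor spectrum and bounded higher derivatives with a logarithmic loss. Cooperman and Rowan \cite{CR} showed that half of the dissipation occurs at wavenumbers above $c(\kappa|\ln\kappa|)^{-1/2}$. Both works need exponential mixing, uniformly in $\kappa$. Cumulative spectra for deterministic sources were obtained at $\kappa=0$ in \cite{LM,BC}.

The purpose of this report is to determine the scale $\ell$ at which the gradient graph turns from smooth to space filling. We first derive an explicit bound $\ell\ge c\,\eta_B$ for general flows. We then prove our main result, the converse $\ell\le C\eta_B$ for chaotic flows, which needs no mixing rate and loses no logarithm. The bounds are finally compared with those of \cite{Sch}.

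We work in a periodic box of side $2\pi$ in $d=2$ or $3$ dimensions. The ensemble mean is $\E$, and $\langle\cdot\rangle$ is the mean over ensemble and box. The velocity $\uu$ is incompressible, has zero spatial mean and is statistically stationary. We assume that $\E\|\uu\|_{C^2}$ and $\gamma^2=\langle|\nabla\uu|^2\rangle=\epsilon/\nu$ are finite, and note that $\eta_B^2=\kappa/\gamma$. The scalar $\theta$ is the stationary, zero-mean solution of
\begin{equation}
\partial_t\theta+\uu\cdot\nabla\theta-\kappa\nabla^2\theta=-Gu_\alpha+\sum_j b_j(\x)\dot W_j(t)\,.
\label{ad}
\end{equation}
The first source is due to a mean gradient $G\ea$. The second is a finite sum with smooth zero-mean profiles $b_j$ and Brownian motions $W_j$ that are independent of each other and of $\uu$. The case studied in \cite{Sch} is $b_j=0$.

Let $g=\partial_\alpha\theta$ and $\sigma^2=\langle g^2\rangle>0$. As in \cite{Sch}, the graph $\Gamma_r$ of $g/\sigma$ over a ball $B_r$ of volume $V_r$ is assigned the Hausdorff volume $H(\Gamma_r)=\int_{B_r}(1+r^2|\nabla g|^2/\sigma^2)^{1/2}{\rm d}\x$. The estimates made there rest on stationarity and homogeneity, so we consider the mean over the ensemble and the position of the ball,
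\begin{equation}
{\cal H}(r)=\left\langle\frac{H(\Gamma_r)}{V_r}\right\rangle=\left\langle\sqrt{1+X^2}\right\rangle,\qquad X=\frac{r|\nabla g|}{\sigma}\,.
\label{defH}
\end{equation}
The scale-dependent dimension of \cite{Sch} is $D_H'=2+\zeta(r)$ with $\zeta={\rm d}\ln{\cal H}/{\rm d}\ln r$. The graph is smooth where $\zeta\approx0$ and space filling where $\zeta\approx1$.

Both quantities are controlled by the single length
\begin{equation}
\ell=\sigma/\langle|\nabla g|\rangle\,.
\end{equation}
Since $\langle X\rangle=r/\ell$, Jensen's inequality and $\sqrt{1+X^2}\le1+X$ give
\begin{equation}
\sqrt{1+r^2/\ell^2}\le{\cal H}(r)\le1+r/\ell\,.
\label{Hl}
\end{equation}
These inequalities cannot be differentiated. Instead we use that $r\,{\rm d}{\cal H}/{\rm d}r=\langle X^2/\sqrt{1+X^2}\rangle$ lies between ${\cal H}-1$ and $r/\ell$. Together with (\ref{Hl}) this yields
\begin{equation}
1-\frac{\ell}{\sqrt{\ell^2+r^2}}\le\zeta(r)\le\frac{r}{\sqrt{\ell^2+r^2}}\,.
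\label{zl}
\end{equation}
Thus only the first moment of $|\nabla g|$ is needed. The higher moments in \cite{Sch} entered because it was replaced by the second moment.

We begin with the upper bound on ${\cal H}$. Differentiation of (\ref{ad}) gives
\begin{equation}
(\partial_t+\uu\cdot\nabla-\kappa\nabla^2)g=F+\sum_j\partial_\alpha b_j\,\dot W_j\,,\qquad F=-\partial_\alpha\uu\cdot(\nabla\theta+G\ea)\,.
\end{equation}
By the Cauchy-Schwarz inequality the stretching term obeys
\begin{equation}
\langle|F|\rangle\le a\gamma\sigma\,,\qquad
a^2=\frac{\langle|\partial_\alpha\uu|^2\rangle}{\langle|\nabla\uu|^2\rangle}\,\frac{\langle|\nabla\theta|^2\rangle+G^2}{\sigma^2}\,.
\label{defa}
\end{equation}
The factor $a$ measures anisotropy. With $\tilde G=G/\sigma$, local isotropy gives $a^2=1+\tilde G^2/d$. If the gradient fluctuates most strongly along $\ea$, as assumed in \cite{Sch}, then $a^2\le d+\tilde G^2$.

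Following the idea of \cite{Con,BG}, we consider the balance of a convex function $\phi(g)$ with bounded $\phi'$ and $\phi''$. The time derivative and the advection term vanish in the mean, and It\^o's formula leaves
\begin{equation}
\kappa\langle\phi''(g)|\nabla g|^2\rangle=\langle\phi'(g)F\rangle+\frac12\sum_j\langle\phi''(g)(\partial_\alpha b_j)^2\rangle\,.
\label{bal}
\end{equation}
Take $\phi'(g)=\arctan(g/\sigma)$. Then $|\phi'|\le\pi/2$, $\phi''\le1/\sigma$ and $\langle1/\phi''\rangle=2\sigma$. With $q=\sum_j\langle(\partial_\alpha b_j)^2\rangle$ it follows that
\begin{equation}
\kappa\langle|\nabla g|\rangle^2\le\kappa\langle\phi''|\nabla g|^2\rangle\langle1/\phi''\rangle\le\pi a\gamma\sigma^2+q\,.
\label{up}
\end{equation}
{\it For a scalar driven by a mean gradient alone, in any flow of the class above, we thus have}
\begin{equation}
\ell\ge\frac{\eta_B}{\sqrt{\pi a}}\,,\qquad
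{\cal H}\le1+\sqrt{\pi a\,Sc}\;\tilde r\,,\qquad
D_H'\le2+\sqrt{\frac{\pi a\,Sc\,\tilde r^2}{1+\pi a\,Sc\,\tilde r^2}}\,,
\label{res1}
\end{equation}
where $\tilde r=r/\eta$. For a decaying scalar, the same scaling of $\langle|\nabla g|\rangle$ with an unspecified constant can be obtained by summing the shell estimates of Seis \cite{Seis}.

For $b_j=0$ the balance also resolves single level sets, which the bounds of \cite{Sch} could not do. Let $\Sigma(g_0)$ be the mean area per unit volume of $\{g=g_0\}$. Let $\Pi(g_0)$ be the density of the absolutely continuous part of the distribution of $g$, and put $J(g_0)=\langle F\,1_{g>g_0}\rangle$. Since $\langle F\rangle=0$, we have $J\le\langle|F|\rangle/2$. Take $\phi''=\chi\ge0$ continuous with compact support. The coarea formula, the Cauchy-Schwarz inequality and (\ref{bal}) give
\[
\Big(\int\chi\Sigma\,{\rm d}g_0\Big)^2=\langle\chi(g)|\nabla g|\rangle^2\le\frac{\langle\chi(g)\rangle}{\kappa}\int\chi J\,{\rm d}g_0\,.
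\]
When $\chi$ is concentrated at one level, Lebesgue's differentiation theorem shows that for almost every $g_0$
\begin{equation}
\Sigma(g_0)\le\sqrt{\frac{\Pi(g_0)J(g_0)}{\kappa}}\le\frac{1}{\eta_B}\sqrt{\frac{a\sigma\Pi(g_0)}{2}}\,.
\label{level}
\end{equation}
A skewed distribution thus gives different bounds for the levels $g_0$ and $-g_0$.

We turn now to the lower bound on ${\cal H}$, for a fixed flow and fixed sources as $\kappa\to0$. Let $\Phi_s(\x)$ be the position at time $-s$ of the fluid particle that is at $\x$ at time $0$, and let $A_s=\nabla\Phi_s(\x)$. The point $\x$ is drawn uniformly from the box. Two assumptions are made on the flow.

(C) The largest Lyapunov exponent, $\lim_{n\to\infty}n^{-1}\ln\|A_n\|$, is positive with positive probability. By incompressibility this is equivalent to the same property forward in time.

(A) Either the law of $\uu$ is invariant under permutations of the coordinates, or $\inf_n|A_n\ea|/\|A_n\|>0$ on a part of the event in (C) that has positive probability.

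\noindent
Assumption (A) serves only to select the component. Without it, the proof below applies at each $\kappa$ to at least one Cartesian component of $\nabla\theta$. The scalar is driven in one of two ways.

(W) Random source: $G=0$, and the vectors $\nabla b_j$ span $\mathbb{R}^d$ at every point. The profiles $\cos x_i$, $\sin x_i$ are an example.

(R) Mean gradient in a renewing flow: $b_j=0$ and $G\ne0$. Put $s_n=n+t_0$, $n\in\mathbb{Z}$, with $t_0$ uniform on $[0,1]$. The pieces of $\uu$ on the intervals $[-s_{n+1},-s_n]$ are identically distributed and independent of each other and of $t_0$. They are statistically homogeneous and uniformly bounded in $C^2$. The scalar $f$ produced from zero data during one interval satisfies $\E|{\bf v}\cdot\nabla f|\ge c|{\bf v}|$ for all ${\bf v}$ and all small $\kappa$.

\noindent
Examples are given after the proof. From here on, $c$ and $C$ denote positive constants that may depend on the flow and the sources, but not on $\kappa$.

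The physical picture is the familiar one \cite{Bat,CFK}. Two points a large multiple of $\eta_B$ apart are followed backward in time until they are far enough apart to receive different input from the source. The difficulty is that this takes a time of order $|\ln\kappa|$. Diffusion and the curvature of the flow have to be controlled over that time, with a probability that does not decrease with $\kappa$.

We first introduce adapted norms. Write $z=(\uu,\x)$. The map $\Theta z=(\uu(\cdot,\cdot-1),\Phi_1(\x))$ is invertible and preserves probability. Moreover $\ln\|A_1^{\pm1}\|\le\Lambda(z)=\int_{-1}^0\|\uu\|_{C^2}{\rm d}t$, which is integrable. The Oseledets-Pesin reduction theorem and the tempering lemma \cite{KM} then provide, for any $\mu>0$, measurable Euclidean norms $|\cdot|_z$ with the following properties. The Oseledets subspaces are orthogonal. A vector in the subspace with exponent $\lambda_i$ is stretched in one step by a factor between $e^{\lambda_i-\mu/2}$ and $e^{\lambda_i+\mu/2}$. Finally, there is a finite function $K$ with
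\begin{equation}
K(z)^{-1}|{\bf v}|\le|{\bf v}|_z\le K(z)|{\bf v}|\,,\qquad K(\Theta^{\pm1}z)\le e^{\mu}K(z)\,.
\label{K}
\end{equation}
We may also require $K\ge e^{3\Lambda}$. Indeed, $\sup_{m\in\mathbb Z}\exp[3\Lambda(\Theta^mz)-\mu|m|]$ is finite because $\Lambda$ is integrable, and it obeys the second inequality in (\ref{K}).

For rational $\lambda>0$ and $0<\mu\le\lambda/10$, consider the invariant set on which the largest exponent is within $\mu/2$ of $\lambda$ and all smaller exponents are below $\lambda-2\mu$. These countably many sets cover the event in (C). We fix one of them, $\Omega$, with positive probability. In the second case of (A) we choose it to meet the event named there with positive probability.

For $z\in\Omega$ let $\beta_m(z)$ be the operator norm of $A_m(z)$ from $|\cdot|_z$ to $|\cdot|_{\Theta^mz}$. It is attained on the top Oseledets subspace, so that
\begin{equation}
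e^{\lambda-\mu}\le\frac{\beta_{m+1}(z)}{\beta_m(z)}\le e^{\lambda+\mu}\,,\qquad
e^{\lambda-\mu}\le\frac{\beta_{m+1}(z)}{\beta_m(\Theta z)}\le e^{\lambda+\mu}\,.
\label{beta}
\end{equation}
Let $\delta>0$ be small. Until it is fixed below, all constants are independent of $\delta$ as well. For $\sqrt\kappa<\delta^2$ put
\begin{equation}
h=\sqrt\kappa/\delta\,,\qquad\rho_m=h\beta_m(z)\,,\qquad n=n(z)=\min\{m:\rho_m\ge\delta\}\,.
\end{equation}
Since $\rho_0=h<\delta$, we have $\delta\le\rho_n\le\delta e^{\lambda+\mu}$.

The next step is to bound $K$ at both ends of the trajectory, although $n$ depends on $z$ and $\kappa$. Fix an end point $z'\in\Omega$. By (\ref{beta}), $h\beta_m(\Theta^{-m}z')$ grows at least by the factor $e^{\lambda-\mu}$ when $m$ increases by one. At most two of these numbers therefore lie in $[\delta,\delta e^{\lambda+\mu}]$. Since $\Theta$ preserves probability, every measurable $\Omega'\subset\Omega$ satisfies
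\begin{equation}
\Pr\{\Theta^{n(z)}z\in\Omega'\}=\int_{\Omega'}\#\{m:n(\Theta^{-m}z')=m\}\,{\rm d}\!\Pr(z')\le2\Pr(\Omega')\,.
\label{count}
\end{equation}
Choose $K_*$ and a subset of $\Omega$ with probability $2p>0$ on which $K\le K_*$. In the second case of (A) we also require $\inf_m|A_m\ea|/\|A_m\|\ge1/K_*$ there. Then enlarge $K_*$ until $\Pr(\Omega\cap\{K>K_*\})\le p/2$. By (\ref{count}) and (\ref{K}), on a part of this subset with probability at least $p$,
\begin{equation}
K_m:=K(\Theta^mz)\le K_*e^{\mu\min(m,n-m)}\,,\qquad0\le m\le n\,.
\label{good}
\end{equation}
Neither $p$ nor $K_*$ depends on $\kappa$ or $\delta$.

Diffusion is now added. Let $P_sf$ be the solution at time $0$ of the source-free equation (\ref{ad}) that equals $f$ at time $-s$. Then $P_sf(\x)=\E_Bf({\bf X}_s(\x))$, where
\[
{\rm d}{\bf X}_s=-\uu({\bf X}_s,-s)\,{\rm d}s+\sqrt{2\kappa}\,{\rm d}{\bf B}_s\,,\qquad{\bf X}_0(\x)=\x\,,
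\]
and $\E_B$ averages over an auxiliary Brownian motion ${\bf B}$. Fix $z$ with (\ref{good}) and a vector $\y$ with $|\y|\le h$. Lift the trajectories to $\mathbb{R}^d$ and put $\Z_s={\bf X}_s(\x+\y)-\Phi_s(\x)$ and $\xi_m=\sqrt2\max_{m\le s\le m+1}|{\bf B}_s-{\bf B}_m|$.

By Gronwall's inequality, the noise displaces a trajectory during one step by at most $e^{\Lambda}\sqrt\kappa\,\xi_m$, and the second derivative of the flow map is at most $\Lambda e^{2\Lambda}$. Here $\Lambda$ is evaluated at $\Theta^mz$. Hence
\begin{equation}
|\Z_s-A_{s-m}(\Theta^mz)\Z_m|\le K_m\left(|\Z_m|^2+\sqrt\kappa\,\xi_m\right),\qquad m\le s\le m+1\,.
\label{step}
\end{equation}
Denote the vector on the left at $s=m+1$ by ${\bf R}_m$, and write $|\cdot|_m$ for the norm at $\Theta^mz$. The deviation from linear stretching is
\begin{equation}
{\bf Y}_j=\Z_j-A_j\y=\sum_{m<j}A_{j-m-1}(\Theta^{m+1}z){\bf R}_m\,,\qquad
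|{\bf R}_m|_{m+1}\le C\left(K_m^4|\Z_m|_m^2+K_m^2\sqrt\kappa\,\xi_m\right).
\label{duh}
\end{equation}
By (\ref{beta}), the adapted norm of the matrix in this sum is bounded both by $e^{(\lambda+\mu)(j-m)}$ and by $\beta_j(z)e^{-(\lambda-\mu)m}$. We use the first bound for the quadratic term and the second for the noise.

Suppose that $j\le n$ and that $|{\bf Y}_m|_m\le\rho_m$ for all $m<j$. Then $|\Z_m|_m\le2K_*\rho_m$ for these $m$, while (\ref{beta}) gives
\[
\rho_m^2\le\rho_j\rho_n\,e^{-(\lambda-\mu)(j-m)}e^{-(\lambda-\mu)(n-m)}\,.
\]
We insert this into (\ref{duh}), together with (\ref{good}) and $\sqrt\kappa\,\beta_j=\delta\rho_j$, and find
\begin{equation}
|{\bf Y}_j|_j\le C\rho_j\rho_n\sum_{m<j}e^{-(\lambda-7\mu)(n-m)}+C\delta\rho_j\sum_{m<j}e^{-(\lambda-3\mu)m}\xi_m\le C_1\delta\,\Xi\,\rho_j\,.
\label{ind}
\end{equation}
Here $\Xi=1+\xi_n+\sum_{m\ge0}e^{-(\lambda-3\mu)m}\xi_m$ satisfies $\E_B\Xi^2\le C$.

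On the event $C_1\delta\,\Xi\le1$, induction from ${\bf Y}_0=0$ proves (\ref{ind}) for all $j\le n$. In particular $|{\bf Y}_n|\le C\delta^2\Xi$ and $|\Z_n|\le C\delta$. One more application of (\ref{step}), with $\sqrt\kappa<\delta^2$, gives $|\Z_s-A_s\y|\le C\delta^2\Xi$ for $n\le s\le n+1$. The complementary event has probability at most $C\delta^2$ by Chebyshev's inequality. For these $s$ we thus have
\[
|P_sf(\x+\y)-f(\Phi_s(\x)+A_s\y)|\le C\delta^2\|f\|_{C^1}\,,\qquad|A_s\y|\le C\delta\,.
\]
Take $\y=0$ and $\y=h{\bf e}$, with ${\bf e}$ a coordinate vector, and expand $f$ to first order. With ${\bf v}_s=hA_s{\bf e}$ the result is
\begin{equation}
|P_sf(\x+h{\bf e})-P_sf(\x)-{\bf v}_s\cdot\nabla f(\Phi_s(\x))|\le C\delta^2\|f\|_{C^2}\,,\qquad|{\bf v}_s|\ge c\delta\,,
\label{key}
\end{equation}
for all $s\in[n,n+1]$ and all $f\in C^2$. The second inequality holds for the most strongly stretched coordinate vector, because $h\|A_n\|\ge\delta/K_*^2$ and $|A_s{\bf e}|\ge|A_n{\bf e}|/K_*$.

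In the second case of (A), it holds for $\ea$ as well. In the first case, some axis admits an $n$ with (\ref{key}) with probability at least $p/d$, and by symmetry every axis does. We may therefore set ${\bf e}=\ea$, at the price of replacing $p$ by $p/d$.

It remains to show that the input received during this time interval is not cancelled by the input at other times. Put $t_0=0$ and $s_n=n$ in case (W). Let $f_n$ be the solution of (\ref{ad}) at time $-s_n$ that vanishes at time $-s_{n+1}$. Then
\begin{equation}
\theta(\cdot,0)=\psi_{-1}+\sum_{n\ge0}\psi_n\,,\qquad\psi_n=P_{s_n}f_n\,,
\label{series}
\end{equation}
where $\psi_{-1}$ is the scalar produced during $[-t_0,0]$. The series converges in mean square, since $P_s$ contracts zero-mean functions in $L^2$ by the factor $e^{-\kappa s}$.

In case (W), let ${\cal F}_n$ be the $\sigma$-algebra generated by $\x$, the whole velocity field and the increments of the $W_j$ on $[-n,0]$. Given ${\cal F}_n$, the field $\psi_n$ is centered Gaussian with covariance $\sum_j\int_n^{n+1}P_sb_j\otimes P_sb_j\,{\rm d}s$.

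In case (R), let ${\cal F}_n$ be generated by $\x$, $t_0$ and the velocity after time $-s_n$. Then $P_{s_n}$ is ${\cal F}_n$-measurable and $f_n$ is independent of ${\cal F}_n$. The field $f_n$ is homogeneous with zero spatial mean, so $\E f_n=0$ at every point. Also $\|f_n\|_{C^2}\le C$. This holds because $f_n$ is an average of integrals of $-Gu_\alpha$ along noisy trajectories, whose first two derivatives with respect to the starting point obey Gronwall bounds independent of $\kappa$.

In both cases $\psi_n$ is ${\cal F}_{n+1}$-measurable. With the maximum principle we obtain, for every fixed $\y$,
\begin{equation}
\E[\psi_n(\x+\y)\,|\,{\cal F}_n]=0\,,\qquad\E[\,|\psi_n(\x+\y)|\;|\,{\cal F}_n]\le C_2\,.
\label{md}
\end{equation}
Write $\Delta_h\psi(\x)=\psi(\x+h\ea)-\psi(\x)$ and $\omega_n=\E[\,|\Delta_h\psi_n(\x)|\;|\,{\cal F}_n]$. Explicitly,
\[
\omega_n^2=\frac2\pi\sum_j\int_n^{n+1}|\Delta_hP_sb_j(\x)|^2{\rm d}s\quad\mbox{in (W)},\qquad
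\omega_n=\int|\Delta_hP_{s_n}f(\x)|\,{\rm Law}({\rm d}f)\quad\mbox{in (R)}.
\]
Whenever (\ref{key}) holds at the index $n$, the nondegeneracy condition in (W) or (R) gives $\omega_n\ge c\delta-C\delta^2$. We now fix $\delta$ so small that this is a positive number $2c_0$. The stopping time $\tau=\min\{n:\omega_n\ge2c_0\}$ is then finite with probability at least $p$.

A bounded function cannot keep a large slope over many steps, which lets us pass to second differences. With $\x_i=\x+ih\ea$, any $\psi$ satisfies
\[
\psi(\x_N)-\psi(\x_0)=N\Delta_h\psi(\x_0)+\sum_{i=0}^{N-2}(N-1-i)\,\Delta_h^2\psi(\x_i)\,.
\]
Choose $N\ge\max(2,2C_2/c_0)$, apply this to $\psi_n$ on the event $\{\tau=n\}\in{\cal F}_n$, and sum over $n$. By (\ref{md}),
\begin{equation}
c_0p\le\sum_{i=0}^{N-2}\E\left[1_{\tau<\infty}|\Delta_h^2\psi_\tau(\x_i)|\right].
\label{sec}
\end{equation}
For each $i$, the sums $M_n=\sum_{m=-1}^{n-1}\Delta_h^2\psi_m(\x_i)$ form an ${\cal F}_n$-martingale that converges in mean square to $M_\infty=\Delta_h^2\theta(\x_i,0)$. By optional stopping, the $i$th term of (\ref{sec}) is
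\[
\E|M_{\tau+1}-M_\tau|\le2\,\E|M_\infty|=2\langle|\Delta_h^2\theta|\rangle\,.
\]
Consequently, for all small $\kappa$,
\begin{equation}
\langle|\Delta_h^2\theta|\rangle\ge\frac{c_0p}{2N}\,,\qquad h=\sqrt\kappa/\delta\,.
\label{low}
\end{equation}
Since $\Delta_h^2\theta(\x)=\int_0^h\Delta_hg(\x+s\ea)\,{\rm d}s$, we get $\langle|\Delta_hg|\rangle\ge c/h$. On the other hand, $\langle|\Delta_hg|\rangle$ is at most $2\langle|g|\rangle$ and at most $h\langle|\nabla g|\rangle$. Thus $\langle|g|\rangle\ge c\kappa^{-1/2}$ and $\langle|\nabla g|\rangle\ge c\kappa^{-1}$.

The last ingredient is the variance balance,
\begin{equation}
\kappa\langle|\nabla\theta|^2\rangle=-G\langle u_\alpha\theta\rangle+\frac12\sum_j\langle b_j^2\rangle\le C\,.
\label{var}
\end{equation}
The inequality is immediate in case (W). In case (R), $\uu(\x,0)$ is ${\cal F}_0$-measurable, so (\ref{md}) gives $\langle u_\alpha\theta\rangle=\langle u_\alpha\psi_{-1}\rangle$, and $|\psi_{-1}|\le|G|\sup|\uu|$. It follows that $\sigma\le C\kappa^{-1/2}$. Since also $\sigma\ge\langle|g|\rangle\ge c\kappa^{-1/2}$, the factor $a$ is bounded, and (\ref{up}) gives $\langle|\nabla g|\rangle\le C\kappa^{-1}$.

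Collecting these estimates, we arrive at the main result. {\it Assume (C), (A), and either (W) or (R). Then, for all sufficiently small $\kappa$,}
\begin{equation}
c\kappa^{-1/2}\le\langle|g|\rangle\le\sigma\le C\kappa^{-1/2}\,,\qquad
c\kappa^{-1}\le\langle|\nabla g|\rangle\le C\kappa^{-1}\,,\qquad
c\,\eta_B\le\ell\le C\eta_B\,,
\label{res2}
\end{equation}
{\it and, by (\ref{Hl}) and (\ref{zl}), at every scale}
\begin{equation}
\sqrt{1+c\,Sc\,\tilde r^2}\le{\cal H}\le1+C\,Sc^{1/2}\tilde r\,,\qquad
3-C\frac{\eta_B}{r}\le D_H'\le2+C\frac{r}{\eta_B}\,.
\label{res3}
\end{equation}

Two classes of flows illustrate the assumptions. The first is the Navier-Stokes equation in $d=2$, or its hyperviscous version in $d=3$, at any fixed viscosity. Let the force be white in time, with Fourier amplitudes $|{\bf k}|^{-m}$, $m>5d/2$. The stationary measure is then unique and the largest Lyapunov exponent is positive \cite{BBP1}. The standard Sobolev moment bounds \cite{BBP1,KS} give $\E\|\uu\|_{C^2}<\infty$, and uniqueness implies the symmetry in (A). Hence (\ref{res2}) and (\ref{res3}) hold with the source (W).

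The second example has a mean gradient and works for $d=2$ and $3$. It is a variant of Pierrehumbert's random sine flow \cite{Pie}. On each renewal interval, with local time $t\in[0,1]$, let
\begin{equation}
\uu=w(t)\,{\bf U}\sin({\bf k}\cdot\x+\varphi)\,.
\label{sine}
\end{equation}
Here $w\ge0$ is smooth, has unit integral and is supported in $(0,1)$. The vector ${\bf k}$ is uniform on $\{-1,0,1\}^d\setminus\{0\}$, ${\bf U}$ is a uniform unit vector normal to ${\bf k}$, and $\varphi$ is an independent uniform phase. The symmetry in (A) is evident. Advection does not act on functions of ${\bf k}\cdot\x$, so one interval produces
\[
f=-GU_\alpha\sin({\bf k}\cdot\x+\varphi)\int_0^1w(t)\,e^{-\kappa|{\bf k}|^2(1-t)}{\rm d}t\,.
\]
The wave vectors not parallel to $\ea$ span $\mathbb{R}^d$ and have $U_\alpha\ne0$ almost surely. This verifies (R).

Because the phases are uniform, the Jacobians of successive intervals are independent and distributed as $I-\cos\varphi\,{\bf U}{\bf k}^T$. Their support contains all shears $I+s\,{\bf e}_i{\bf e}_j^T$ with $i\ne j$ and $|s|\le1$, and these generate $SL(d,\mathbb{R})$. By Furstenberg's theorem \cite{Fur}, a product of independent, identically distributed bounded matrices whose support generates $SL(d,\mathbb{R})$ has a positive exponent. This verifies (C).

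The flow (\ref{sine}) solves the Navier-Stokes equation for every $\nu$, with the smooth force $\partial_t\uu-\nu\nabla^2\uu$. Neither $\ell$ nor $\eta_B$ depends on $\nu$, while $R_\lambda\propto1/\nu$ and $\kappa\propto1/(R_\lambda Sc)$. For this family, (\ref{res3}) therefore holds with the same constants, and with bounded $a$, whenever $R_\lambda Sc$ is large. Among forced Navier-Stokes flows with a mean scalar gradient, the volume bound in (\ref{res1}) is thus optimal in both $Sc$ and $R_\lambda$, up to a constant factor.

Inequality (\ref{low}) also locates the dissipation. By (\ref{var}), the Fourier modes with $|{\bf k}|<1/(Qh)$ or $|{\bf k}|>Q/h$ contribute at most $C(h/Q)\langle|\nabla\theta|^2\rangle^{1/2}\le C/Q$ to the root mean square of $\Delta_h^2\theta$. For a large fixed $Q$, the remaining band of $\theta$ therefore has mean modulus at least $c$. It follows that a fixed fraction of the dissipation takes place at wavenumbers comparable to $1/\eta_B$. For this fraction, the logarithm in \cite{CR} is removed. The same argument with smooth cutoffs gives a dyadic shell at $k\sim1/\eta_B$ with mean modulus at least $c$. This is the order of the bound $\gamma\kappa^{-1}k^{-3}\langle|\nabla\theta|^2\rangle^{1/2}$ of \cite{Seis}, which is thus attained in the stationary setting.

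For comparison with \cite{Sch}, we take the parameters used there: $R_\lambda=87$, $Sc=64$, $\tilde G=0.05$ and a derivative flatness of $12$. The volume bound underlying its Eq.~(23) then grows as $6\times10^4\,\tilde r$. With $a^2\le3+\tilde G^2$, our bound (\ref{res1}) reads ${\cal H}\le1+19\,\tilde r$ and gives $\ell\ge0.42\,\eta_B$.

A plateau at $D_H'\approx2.3$ was also reported in \cite{Sch}. By (\ref{zl}), the volume (\ref{defH}) can have this slope only for $0.31<r/\ell<1.03$. Such a plateau belongs to the crossover and cannot widen into a scaling range as $Sc$ or $R_\lambda$ grows.

To summarize, the mean Hausdorff volume of the scalar gradient graph is at most $1+\sqrt{\pi a}\,r/\eta_B$, so gradient stretching does not force a Reynolds number into the upper bound. In chaotic flows driven as in (W) or (R), a lower bound of the same order holds, and the graph is space filling above $\eta_B$ and smooth below it. Two questions remain open. The constants in the lower bound depend on the flow, so $\ell/\eta_B$ may still grow with $R_\lambda$ in developed turbulence. Also, for a pure mean gradient the lower bound has been proved only for renewing flows, and not for velocity fields with long memory.

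\end{document}
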